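\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage{enumitem}
\usepackage[boxruled, longend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\gp}[3]{(#1\mid #2)_{#3}}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\SetKwBlock{Loop}{loop}{end loop}

\title{Recognition and constructive membership for free groups acting on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

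\begin{abstract}
Markowitz gave an algorithm which turns a finite set of automorphisms of a simplicial tree into a generating set that either contains a non-trivial elliptic element or is a free basis. We extend this to all geodesic $\delta$-hyperbolic spaces, with a bound on the running time. Given $n$ isometries, our algorithm finds either a generating set containing a non-trivial element of displacement $O(\delta\log n)$, or a free basis of a quasi-isometrically embedded group. In the second case we also solve the constructive membership problem. The number of operations is polynomial in $n$ and quasi-linear in the displacements of the generators. The threshold $\delta \log n$ is optimal up to a constant factor, and the dependence on the displacements is optimal up to logarithmic factors.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be the group generated by a finite set $X$ of isometries of a space $Y$. We consider two computational problems.
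\begin{enumerate}
\item \emph{Recognition.} Find a free basis of $G$, or else exhibit a non-trivial element of $G$ with small displacement.
\item \emph{Constructive membership.} Determine whether a given isometry lies in $G$, and if it does, express it in terms of $X$.
\end{enumerate}
When $Y$ is a simplicial tree, ``small'' means elliptic. In that setting Conder \cite{conder} treated (1) for at most three generators. Markowitz \cite[Theorems A and C]{markowitz} solved (1) for any number of generators, and solved (2) for purely hyperbolic groups. His algorithm breaks ties between generators of equal length by a lexicographic ordering of paths, which has no analogue when paths agree only up to a bounded error. No bound on its running time is proved there.

We allow $Y$ to be any geodesic $\delta$-hyperbolic space, proper or not, and impose no condition on $X$. A \emph{basic operation} is one of the following: multiplying or inverting isometries, testing whether an isometry is the identity, applying an isometry to a point, computing a distance, finding the point at a given distance along a geodesic between two points, or a step of ordinary arithmetic or bookkeeping. The input includes a point $v\in Y$ and a scale $\eta>0$ with $\eta\ge\delta$. Put
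\[
n=\abs{X}\geq 1,\qquad N=n+\frac1\eta\sum_{x\in X}d(v,xv).
\]
We write $\Ot(M)$ for $O\bigl(M(n\log 2N)^c\bigr)$, where $c$ and the implied constant are absolute. Sections \ref{sec:levelled} and \ref{sec:reduction} contain the proof of our main result.

\begin{theoremx}\label{thm:main}
There are an absolute constant $C$ and an algorithm with the following property. Given $X$, $v$ and $\eta$, the algorithm performs $\Ot(N)$ basic operations and returns a generating set $X'$ of $G$, together with one of the following true statements.
\begin{enumerate}
\item A specified non-trivial element of $X'$ moves some point by at most $C\eta\log(2n)$.
\item $X'$ is a free basis of $G$, the orbit map $G\to Y$ is a quasi-isometric embedding, and every non-trivial element of $G$ moves every point by at least $\eta$.
\end{enumerate}
The set $X'$ arises from $X$ by Nielsen transformations and deletion of identity elements, and it comes with a straight-line program in $X$.
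\end{theoremx}

The two statements may both hold, in which case either may be returned. For an $\R$-tree we have $\delta=0$, so the threshold in (1) can be any prescribed positive number. For a simplicial tree we make it less than $1$, and recover the main theorem of \cite{markowitz} with a time bound.

\begin{theoremx}\label{thm:tree}
Let $X$ be a set of $n$ automorphisms of a simplicial tree, and let $L=n+\sum_{x\in X}d(v,xv)$. With $L(n\log 2L)^{O(1)}$ basic operations one can find a generating set of $\gen{X}$ that either contains a non-trivial elliptic element or is a free basis of a purely hyperbolic group.
\end{theoremx}

In case (2) the algorithm also produces a finite certificate of freeness. In Section \ref{sec:membership} we use the certificate to navigate in $G$.

\begin{theoremx}\label{thm:membership}
Suppose that the algorithm of Theorem \ref{thm:main} returns statement \textup{(2)}; this is always so if every non-trivial element of $G$ moves every point by more than $C\eta\log(2n)$. Given an isometry $g$ of $Y$, one can decide whether $g\in G$, and if so write $g$ as a word in $X'$, with $\Ot\bigl(N+d(v,gv)/\eta\bigr)$ basic operations.
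\end{theoremx}

Some hypothesis is needed here, since Rips \cite{rips} constructed hyperbolic groups with undecidable subgroup membership problem. In Section \ref{sec:optimality} we show that the factor $\log(2n)$ in Theorem \ref{thm:main} cannot be replaced by $o(\log n)$, and that $\Omega(N/\log N)$ operations are necessary already for three automorphisms of a tree. We have not optimised the constants. The proof gives $C=4\cdot10^{13}$, so the algorithm is not practical as it stands.

\subsection{Related work}
The dichotomy in Theorem \ref{thm:main}, with its logarithmic threshold, goes back to Gromov \cite[5.3.A]{gromov}. He states that an $n$-generator subgroup of a $\delta$-hyperbolic group is free and quasiconvex if it has no non-trivial element of conjugacy length below $1000\delta\log(n+100)$. Proofs with a threshold given by some function of $n$ are due to Arzhantseva \cite{arzhantseva} for hyperbolic groups, and to Kapovich and Weidmann \cite[Theorem 1]{kapovich} for arbitrary actions. Avramidi and Delzant \cite{avramidi} prove an analogue for ideals in group algebras. Our contribution is to find the generating set, and to solve membership, efficiently at the logarithmic threshold. We do not use the existence results.

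As Markowitz points out, the argument of \cite{kapovich} does not bound the length of the words needed to improve a generating set. Exhaustive search turns it into an algorithm, but one without a useful time bound. Similarly, the procedure of Kharlampovich, Miasnikov and Weil \cite{kmw} solves membership in quasiconvex subgroups with no general bound on its running time. For subgroups of a free group, fast algorithms are known: see Avenhaus and Madlener \cite{avenhaus} for Nielsen reduction, and Touikan \cite{touikan} for Stallings folding. The substance of Theorem \ref{thm:main} therefore lies in the case $\delta>0$. In another direction, Du \cite{du} gives a semi-decision procedure for discreteness of groups acting on locally finite trees.

Like Stallings \cite{stallings} and Arzhantseva and Ol'shanskii \cite{ao}, we represent $G$ by a graph and modify the graph by local moves. The usual measure of progress is total length. It is poorly suited to our purpose: pushing one strand onto a nearby strand may lengthen each of about $n$ attached edges by $\delta$. We instead give each vertex a \emph{level}, and regard it as a ball whose radius is proportional to the level. Raising a level once absorbs the error for all attached edges. Progress is measured by an energy in which levels are weighted exponentially. Its positivity is a weighted form of the Moore bound, which we prove by counting non-backtracking paths in the spirit of Alon, Hoory and Linial \cite{ahl}.

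\section{Levelled trees}\label{sec:levelled}
The following conventions are in force until the end of Section \ref{sec:membership}.
\begin{itemize}
\item $\gp{x}{y}{w}=(d(w,x)+d(w,y)-d(x,y))/2$ is the Gromov product. Hyperbolicity means that the points at a common distance $t\le\gp{x}{y}{w}$ from $w$, on geodesics from $w$ to $x$ and to $y$, are at most $\delta$ apart.
\item The metric is rescaled so that $\eta=10^{-4}$. Thus $\delta\le10^{-4}$.
\item $k=10^4$, $\e_0=10^{-9}$ and $W=4\e_0^{-1}\log(2n)$. Thus $W=C\eta\log(2n)$ and $W>8k$.
\item Graphs may have loops and multiple edges. A \emph{cycle} is an embedded circle, and a \emph{leaf} is a vertex of degree $1$. Paths in trees do not backtrack, and $[u,w]$ is the path from $u$ to $w$.
\end{itemize}
We use two standard consequences of hyperbolicity \cite[Chapter III.H.1]{bh}. First,
\begin{equation}\label{eq:four}
\gp{x}{z}{w}\ge\min\{\gp{x}{y}{w},\gp{y}{z}{w}\}-\delta .
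\end{equation}
Second, each side of a geodesic polygon lies within $\delta(1+\log_2m)$ of the union of the other $m$ sides.

\begin{lemma}\label{lem:branches}
Let $\Gamma$ be a finite connected graph of rank at most $n$ with no leaves. At most $2n$ half-edges outside a given subtree start in that subtree. Hence a subtree has at most $2n$ leaves, and a ball of combinatorial radius $h$ has at most $2nh+1$ vertices.
\end{lemma}
\begin{proof}
Collapse the subtree to a vertex. In the resulting graph $\sum(\deg u-2)\le2n-2$, and every other vertex contributes a non-negative term. For the last claim, take a breadth-first tree.
\end{proof}

\begin{definition}
Let $F$ be a non-trivial free group of rank at most $n$, acting isometrically but perhaps not faithfully on $Y$. A \emph{levelled tree} for $F$ is a simplicial tree $S$ on which $F$ acts freely, with finite quotient graph $\Gamma$, together with an equivariant map $p\colon V(S)\to Y$ and an invariant map $r\colon V(S)\to\Z_{\ge0}$. We require that, for each edge $e$ with ends $u$ and $w$,
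\begin{equation}\label{eq:edge}
d(p(u),p(w))\le\ell(e):=2\abs{r(u)-r(w)}+1 .
\end{equation}
We call $p(u)$ the \emph{position} of $u$, $r(u)$ its \emph{level}, and $\ell(e)$ the \emph{weight} of $e$. The level of $e$ is $r(e)=\min\{r(u),r(w)\}$.
\end{definition}
Distances and Gromov products of vertices of $S$ always refer to their positions in $Y$. For each edge we fix a geodesic joining the positions of its ends. The \emph{trace} of a path is the concatenation of these geodesics.

\begin{definition}
A path in $S$ is \emph{flat} if all its vertices have the same level. It is \emph{tame} if each of its flat subpaths has at most $k$ vertices. A \emph{narrow valley} is a path $w,x_1,\dots,x_t,w'$ such that $1\le t\le4k$, the vertices $x_i$ have a common level, and $w$ and $w'$ have higher levels. An edge is \emph{upward at} $x$ if it joins $x$ to a vertex of higher level. A cycle of $\Gamma$ is \emph{short} if its total weight is at most $W$.
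\end{definition}

\begin{definition}
A levelled tree is \emph{reduced} if it satisfies the following conditions.
\begin{enumerate}
\item[L1.] $\Gamma$ has no leaves.
\item[L2.] $\Gamma$ has no short cycles.
\item[L3.] $S$ has no narrow valleys.
\item[L4.] If $[x,u]$ is tame and $r(u)>r(x)$, then $d(x,u)>2(r(u)-r(x))$.
\item[L5.] If $x$ is a vertex of a tame path $P$ and $s$ is a positive integer, then at most $6s+4$ vertices of $P$ have level $r(x)$ and lie within distance $2s$ of $x$.
\end{enumerate}
\end{definition}
If we picture $u$ as the ball of radius $2r(u)$ about $p(u)$, then L4 forbids nested balls along a tame path. As for L5, a straight flat path with unit steps has about $4s$ vertices in a ball of radius $2s$, while a path that doubles back has about $8s$.

\begin{lemma}\label{lem:tame}
Suppose that \textup{L2} and \textup{L3} hold.
\begin{enumerate}
\item Along a tame path the level first weakly increases and then weakly decreases. In particular, the path has at most $2k$ vertices of each level.
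\item A path whose flat subpaths have at most $2k$ vertices meets each $F$-orbit of vertices at most once. In particular, tame paths embed in $\Gamma$, and distinct tame paths starting at a given vertex end in distinct orbits.
\end{enumerate}
\end{lemma}
\begin{proof}
A tame path violating (1) would contain a narrow valley. For (2), suppose that the path contains $u$ and $gu$, where $g\ne1$. Then it contains a segment $[u',gu']$ of the axis of $g$ in $S$. If this segment is flat, it has fewer than $2k$ edges and yields a short cycle. Otherwise take a maximal flat subpath of the axis at the lowest level that occurs. It contains at most one vertex $g^iu'$, so it is covered by two flat subpaths of translates of $[u',gu']$. It therefore has at most $4k$ vertices, and gives a narrow valley.

For the last claim, note that the path joining the ends of two tame paths with a common initial vertex has no flat subpath with more than $2k$ vertices.
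\end{proof}

For the rest of this section $S$ is reduced. By L4, any two vertices $u,w$ of a tame path satisfy
\begin{equation}\label{eq:level}
d(u,w)\ge2\abs{r(u)-r(w)} .
\end{equation}
The next lemma adapts one half of the usual proof that quasi-geodesics are stable \cite[Theorem III.H.1.7]{bh}.

\begin{lemma}\label{lem:trace}
A geodesic joining the ends of a tame path lies within $0.01$ of its trace.
\end{lemma}
\begin{proof}
First let $u_0,u_1,\dots$ be a tame path with weakly increasing levels $r_0,r_1,\dots$. Let $y$ be a point of the geodesic at maximal distance $D$ from the trace. Choose points $y'$ and $y''$ on the geodesic at distance $2D$ on either side of $y$, stopping at an endpoint if we reach it first. Join them by geodesics to nearest points $a$ and $b$ of the trace. Then $d(a,b)\le6D$, and these two geodesics stay at distance at least $D$ from $y$.

Suppose that $a$ and $b$ lie on the traces of different edges, say $u_iu_{i+1}$ and $u_lu_{l+1}$ with $i<l$. By \eqref{eq:level} and \eqref{eq:edge},
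\[
2(r_{l+1}-r_i)\le d(u_i,u_{l+1})\le2(r_{i+1}-r_i)+2(r_{l+1}-r_l)+2+6D .
\]
Hence $r_l-r_{i+1}\le3D+1$, and there are at most $k(3D+2)$ vertices from $u_{i+1}$ to $u_l$. Whether or not the edges differ, the segment from $y'$ to $y''$ is thus a side of a polygon with at most $3k(D+1)$ other sides, all at distance at least $D$ from $y$. So
\[
D\le\delta\bigl(1+\log_2(3k(D+1))\bigr)\le10^{-4}(16+2D),
\]
and $D<0.002$. By Lemma \ref{lem:tame}, a general tame path consists of two monotone ones, and joining them costs at most a further $2\delta$.
\end{proof}

\begin{lemma}\label{lem:backtrack}
Let $a,x,b$ be vertices in this order on a tame path. If $[a,x]$ is flat, then $\gp{a}{b}{x}<100$.
\end{lemma}
\begin{proof}
Suppose not, and put $j=r(x)$. Let $\sigma$ be the initial segment of length $100$ of a geodesic from $p(x)$ to $p(a)$. By hyperbolicity and Lemma \ref{lem:trace}, each point of $\sigma$ is within $0.05$ of the trace of $[a,x]$, and also of the trace of $[x,b]$. Call a vertex \emph{close} if it has level $j$ and is within $0.55$ of $\sigma$. Each point of $\sigma$ is within $0.55$ of a vertex of $[a,x]$, and one vertex accounts for a length of at most $1.1$. So $[a,x]$ has at least $91$ close vertices.

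Now let $uw$ be an edge of $[x,b]$, and let $y$ be a point of its trace within $0.05$ of $\sigma$. Then $y$ is within $0.6$ of a vertex of $[a,x]$. By \eqref{eq:level} and \eqref{eq:edge},
\begin{gather*}
d(p(u),y)\ge2\abs{r(u)-j}-0.6,\qquad d(p(w),y)\ge2\abs{r(w)-j}-0.6,\\
d(p(u),y)+d(p(w),y)\le2\abs{r(u)-r(w)}+1 .
\end{gather*}
As levels are integers, $j$ lies weakly between $r(u)$ and $r(w)$. Moreover $y$ is confined to a subsegment of length $2.2$, so the edge accounts for a length of at most $2.3$ of $\sigma$. By Lemma \ref{lem:tame} (1), at most four such edges are not flat. The remaining length, at least $90.8$, is within $0.05$ of traces of flat edges of level $j$. So $[x,b]$ has at least $83$ close vertices.

Altogether $[a,b]$ has at least $173$ close vertices. They all lie within $51.1$ of a vertex of $[a,x]$ that is within $0.55$ of the midpoint of $\sigma$. But L5 with $s=26$ allows only $160$.
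\end{proof}

Put $m=k/4=2500$. A vertex of a path is \emph{deep} in that path if it is the middle vertex of a flat subpath with $2m+1$ vertices.

\begin{lemma}\label{lem:deep}
If $x$ is deep in a tame path $[u,u']$, then $d(x,u)\geq 400$, $d(x,u')\ge400$ and $\gp{u}{u'}{x}\le101$.
\end{lemma}
\begin{proof}
By L5 with $s=250$, one of the $m$ vertices following $x$, say $x^+$, satisfies $d(x,x^+)>500$. Choose $x^-$ before $x$ in the same way. Lemma \ref{lem:backtrack} gives $\gp{x}{u'}{x^+}<100$, so
\[
d(x,u')\ge\gp{x^+}{u'}{x}=d(x,x^+)-\gp{x}{u'}{x^+}>400 .
\]
Likewise $d(x,u)\ge\gp{x^-}{u}{x}>400$. By Lemma \ref{lem:backtrack} again and \eqref{eq:four},
\[
100>\gp{x^-}{x^+}{x}\ge\min\{400,\gp{u}{u'}{x}\}-2\delta. \qedhere
\]
\end{proof}

These local estimates now combine by the familiar argument for broken geodesics.

\begin{proposition}\label{prop:progress}
If $[u,u']$ is not tame, then it contains a vertex $z$ such that $[u,z]$ is tame and $d(z,u')\le d(u,u')-100$.
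\end{proposition}
\begin{proof}
Choose a maximal set of vertices that are deep in $[u,u']$ and pairwise at least $m$ edges apart. It is non-empty. List it in order as $z_1,\dots,z_{T-1}$, and put $z_0=u$ and $z_T=u'$. By maximality, flat subpaths of $[z_{t-1},z_t]$ have at most $2m$ vertices. So for $0<t<T$ the path $[z_{t-1},z_{t+1}]$ is tame, and $z_t$ is deep in it.

We show by downward induction that $\gp{z_{t-1}}{z_T}{z_t}\le102$ for $0<t<T$. The case $t=T-1$ is Lemma \ref{lem:deep}. If the claim holds for $t+1$, then
\[
\gp{z_{t+1}}{z_T}{z_t}=d(z_t,z_{t+1})-\gp{z_t}{z_T}{z_{t+1}}\ge298 .
\]
Since $\gp{z_{t-1}}{z_{t+1}}{z_t}\le101$, the claim for $t$ follows from \eqref{eq:four}. Taking $t=1$ gives $d(u,u')\ge400+d(z_1,u')-204$, so $z=z_1$ will do.
\end{proof}

\begin{proposition}\label{prop:free}
If $F$ has a reduced levelled tree, then the orbit map $F\to Y$ is a quasi-isometric embedding, and every non-trivial element of $F$ moves every point by at least $100$. In particular, $F$ acts faithfully.
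\end{proposition}
\begin{proof}
By Proposition \ref{prop:progress}, each path $[u,u']$ is a concatenation of at most $1+d(u,u')/100$ tame paths. These embed in $\Gamma$, so they have bounded length. Hence $p$ is a quasi-isometric embedding, and so is the orbit map.

Let $g\ne1$, and let $u$ be a vertex on its axis in $S$. A tame subpath of the axis is shorter than $[u,gu]$, so at least $i$ tame paths are needed to make up $[u,g^iu]$. Therefore $d(p(u),g^ip(u))\ge100(i-1)$. For every $y\in Y$ the left side is at most $i\,d(y,gy)+2d(y,p(u))$. Now let $i\to\infty$.
\end{proof}

\section{The reduction algorithm}\label{sec:reduction}
\begin{definition}
For $0<\e\le\e_0$ put $q=1+6\e$. The \emph{energy} of a levelled tree is
\[
\mathcal E_\e=\sum_{u}q^{r(u)}-(1-\e)\sum_{e}q^{r(e)},
\]
where the sums run over the vertices and the unoriented edges of $\Gamma$.
\end{definition}
We show that a failure of L1, L3, L4 or L5 lets us lower the energy, and that L2 keeps the energy positive. Our moves are built from three operations on $\Gamma$: subdividing an edge, contracting an edge with distinct ends, and sliding one end of an edge along a path that avoids this edge. Each is a homotopy equivalence, so it yields a new tree with a free action of the same group $F$. All changes to $p$ and $r$ are extended equivariantly.

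\begin{proposition}\label{prop:moves}
Suppose that the first of the conditions \textup{L1}--\textup{L5} to fail is not \textup{L2}. Then one of the four moves below produces a levelled tree for $F$, and lowers $\mathcal E_\e$ by at least $\e$ for every $\e\in(0,\e_0]$.
\end{proposition}
\begin{proof}
\emph{Pruning.} If L1 fails, delete a leaf $u$ and its edge $e$. Since $r(e)\le r(u)$, the energy drops by at least $\e q^{r(u)}$.

\emph{Raising.} If L3 is the first to fail, take a narrow valley $w,x_1,\dots,x_t,w'$, and put $j=r(x_1)$. By L2 the $x_i$ lie in distinct orbits. Let $h$ be the number of upward edges at the $x_i$. These edges lie in distinct orbits too, and $h\ge2$.

Give every $x_i$ level $j+1$. Subdivide each of the $h$ edges $x_iu$ by two new vertices of level $j+1$. Place them at distances $1$ and $2$ from $p(x_i)$ along a geodesic to $p(u)$, stopping at $p(u)$ if we reach it first. The remaining distance to $p(u)$ is at most $2(r(u)-j-1)+1$. No other edge decreases in weight, so \eqref{eq:edge} holds.

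The $t-1$ edges $x_ix_{i+1}$ rise by one level, and each subdivided edge of level $j$ becomes three edges of level $j+1$. No edge falls in level. The change in energy is therefore at most
\begin{align*}
&q^j\Bigl(6\e t-6\e(1-\e)(t-1)+h\bigl(2\e q-6\e(1-\e)\bigr)\Bigr)\\
&\qquad=\e q^j\bigl(6+6\e(t-1)-h(4-18\e)\bigr)\le-\e q^j .
\end{align*}

\emph{Absorbing.} If L4 is the first to fail, take a tame path $[x,u]$ with $r(u)>r(x)=j$ and $d(x,u)\le2(r(u)-j)$. By Lemma \ref{lem:tame} this path embeds in $\Gamma$ and never drops below level $j$. So its first edge $e$ has level $j$. No other edge at $x$ is upward, for that would give a narrow valley.

Slide the far end of $e$ along the path to $u$, and contract $e$, keeping the position and level of $u$. Each other edge $wx$ becomes an edge $wu$ of the same level $r(w)\le j$. Here $w$ is not in the orbit of $x$, by L2. Condition \eqref{eq:edge} holds because
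\[
d(w,u)\le2(j-r(w))+1+2(r(u)-j).
\]
We have removed one vertex and one edge of level $j$, so the energy drops by $\e q^j$.

\emph{Merging.} If L5 is the first to fail, take a tame path $P$ with a vertex $x$ of level $j$, and with $6s+5$ vertices of level $j$ within distance $2s$ of $x$. Then $6s\le2k$. By L3, a flat subpath of $P$ has at most one vertex at which some edge of $S$ is upward. By Lemma \ref{lem:tame} (1), we can thus select $t=6s+3$ of our vertices, say $x_1,\dots,x_t$ in order, at which no edge is upward.

For $i\ge2$ let $e_i$ be the edge of $P$ preceding $x_i$; it has level $j$. For $i=t,t-1,\dots,2$ in turn, slide the initial end of $e_i$ back along $P$ to $x_1$. This is allowed since $P$ embeds in $\Gamma$. Contract $e_2,\dots,e_t$, and give the resulting vertex position $p(x)$ and level $j+s$.

Consider any other edge $wx_i$. By Lemma \ref{lem:tame} (2), $w$ is not in the orbit of any $x_l$. We have $r(w)\le j$ and $d(w,x)\le2(j-r(w))+1+2s$. So the edge keeps its level and satisfies \eqref{eq:edge}. Since $36s^2\e\le4k^2\e_0<1$, we have $q^s\le1+6s\e+36s^2\e^2\le1+(6s+1)\e$. The change in energy is
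\[
q^j\bigl(q^s-t+(1-\e)(t-1)\bigr)=q^j\bigl(q^s-1-(6s+2)\e\bigr)\le-\e q^j. \qedhere
\]
\end{proof}

The next estimate is the source of the logarithm in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:positive}
Let $\e=\e_0$. If \textup{L2} holds, then $\mathcal E_{\e}\ge\frac{\e}{2}\sum_uq^{r(u)}$.
\end{proposition}
\begin{proof}
Put $\theta=1-\e/2$. Since $1-(1-\e)/\theta\ge\e/2$, it is enough to prove
\begin{equation}\label{eq:hardy}
\sum_uq^{r(u)}\ge\theta\sum_eq^{r(e)} .
\end{equation}
Attaching a leaf preserves \eqref{eq:hardy}, so we may assume that $\Gamma$ has no leaves.

Give each edge $e$ of $S$ length $\ell(e)$, and let $\rho$ be the resulting metric. By L2, every closed $\rho$-ball of radius $W/2$ embeds in $\Gamma$. By Lemma \ref{lem:branches}, applied after subdivision, every sphere of radius $W/2$ has at most $2n$ points. Hence a sphere of radius $iW/2$ has at most $(2n)^i$ points. As all paths can be extended, each vertex $u$ of $S$ satisfies
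\begin{equation}\label{eq:series}
\sum_{w\in V(S)}\theta^{\rho(u,w)}\le\sum_{i\ge1}(W/2+1)(2n)^i\theta^{(i-1)W/2}<\infty,
\end{equation}
because $2n\theta^{W/2}<2n\exp(-\e W/4)=1$.

For an edge $e=uw$ put $c_e=\theta q^{-\abs{r(u)-r(w)}/2}$. As $q\theta^4\ge1$, we have $c_e\le\theta^{\ell(e)}$. For an oriented edge $e$ with initial vertex $u$, define
\[
\phi(e)=\sum_{P}\prod_{f\in P}c_f,\qquad M(u)=1+\sum_{e'}\phi(e'),\qquad\alpha(e)=\frac{\phi(e)}{M(u)} .
\]
Here $P$ runs over the finite paths in $S$ that begin with $e$, and $e'$ over the oriented edges with initial vertex $u$. These quantities are finite by \eqref{eq:series}, and they are $F$-invariant. The values of $\alpha$ at any vertex sum to less than $1$.

Let $e$ run from $u$ to $w$, where $r(u)\le r(w)$, and let $\bar e$ be its reverse. Write $a=\alpha(e)$, $b=\alpha(\bar e)$ and $Q=q^{r(w)-r(u)}\ge1$. Multiplying the identities $\phi(e)=c_e(M(w)-\phi(\bar e))$ and $\phi(\bar e)=c_e(M(u)-\phi(e))$ gives
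\[
a\cdot Qb=\theta^2(1-a)(1-b).
\]
If $a+Qb<\theta$, then $Qb<\theta(1-a)$ and $a<\theta(1-b)$, which contradicts this equation. Hence $a+Qb\geq\theta$, that is,
\[
\alpha(e)q^{r(u)}+\alpha(\bar e)q^{r(w)}\ge\theta q^{r(e)} .
\]
Summing over the edges of $\Gamma$ proves \eqref{eq:hardy}.
\end{proof}

We need three more conventions to state the algorithm.

The \emph{initial tree} is defined as follows. Let $F$ be the abstract free group on $X$. Let $\Gamma$ be a rose, with the petal for $x$ subdivided into $\max\{1,\lceil d(v,xv)\rceil\}$ edges. All levels are $0$, and the positions are evenly spaced along geodesics from $v$ to $xv$. There are at most $N$ edges.

We keep a \emph{base vertex} $o$ of $S$, initially with $p(o)=v$. If $o$ is pruned, it passes to its neighbour. If it is absorbed or merged, it passes to the resulting vertex. The base vertex identifies $F$ with $\pi_1(\Gamma)$. So a spanning tree of $\Gamma$ determines a basis of $F$, with one element $x_e$ for each edge $e$ outside the tree.

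To \emph{flatten} a levelled tree, subdivide each edge $e$ into $\ell(e)$ edges, space the new positions evenly along its trace, and reset all levels to $0$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwData{A finite set $X$ of isometries of $Y$, a point $v$, a scale $\eta$}
\KwOut{A generating set $X'$ of $G$, and statement (1) or (2) of Theorem \ref{thm:main}}
$S\gets$ the initial tree\;
\Loop{
\uIf{$S$ is reduced}{
\Return the basis given by a spanning tree of $\Gamma$, with statement (2)\;
}
\uElseIf{the first condition to fail is not \textup{L2}}{
apply the corresponding move from Proposition \ref{prop:moves}\;
}
\Else{
choose a short cycle, an edge $e$ of it, and a spanning tree containing its other edges\;
$X'\gets$ the basis given by this spanning tree\;
\lIf{$x_e$ acts non-trivially on $Y$}{\Return $X'$ and $x_e$, with statement (1)}
\lIf{$F$ has rank $1$}{\Return $\varnothing$, with statement (2)}
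delete the orbit of $e$, and replace $S$ by the component containing $o$\;
replace $F$ by $\gen{X'\smallsetminus\{x_e\}}$, and flatten $S$\;
}
}
\caption{Find a free basis or a generator with small displacement}
\label{alg:reduce}
\end{algorithm}

\begin{lemma}\label{lem:count}
Algorithm \ref{alg:reduce} halts after $\Ot(N)$ moves. At all times $\Gamma$ has $\Ot(N)$ vertices, every level is $O(\log2N)$, and $d(v,p(o))=\Ot(N)$.
\end{lemma}
\begin{proof}
The flattenings divide the run into at most $n$ \emph{phases}, since each follows a drop in rank. Consider a phase that starts with $N'$ edges and has rank $n'$, so that $1\le n'\le N'$. At its start all levels are $0$, and $\mathcal E_\e=1-n'+\e N'\le\e N'$.

Take $\e=\e_0$. By Propositions \ref{prop:moves} and \ref{prop:positive}, any state of the phase that satisfies L2 is reached in fewer than $N'$ moves, and has
\[
\sum_uq^{r(u)}\le2N' .
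\]
Such a state has at most $2N'$ vertices, and levels at most $\log_q(2N')$. Pruning does not affect cycles. So once L2 fails, the rest of the phase consists of prunings. The move that first violates L2 adds at most $4n'$ vertices, by Lemma \ref{lem:branches}, and raises the top level by at most $k$. Hence the phase has $O(N')$ moves, its graphs have $O(N')$ vertices, and its levels are $O(\log2N')$.

Next we bound the size at the start of the following phase. As $\e\to0$,
\[
\mathcal E_\e=1-n'+\e\Lambda+O(\e^2),\qquad\text{where}\quad\Lambda=\sum_e\bigl(1-6r(e)\bigr)+6\sum_ur(u).
\]
Each move lowers $\mathcal E_\e$ for all small $\e$, so it does not increase $\Lambda$. Thus $\Lambda\le N'$ throughout the phase. At its end $\Gamma$ has no leaves, so the numbers $\deg u-2$ are non-negative, with sum $2n'-2$. Therefore
\[
\sum_e\ell(e)\le\sum_{e=uw}\bigl(3\abs{r(u)-r(w)}+1\bigr)=\Lambda+3\sum_u(\deg u-2)r(u)\le N'+O(n\log2N').
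\]
This bounds the number of edges after flattening. Since $n\le N$, induction shows that every phase starts with $O(N+n^2\log2N)$ edges. The bounds on moves, vertices and levels follow. Finally, a single move displaces $p(o)$ by $O(\log2N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first check that the output of Algorithm \ref{alg:reduce} is correct. Whenever $F$ is replaced by a smaller group $F'$, we have $F=F'*\gen{x_e}$, and $x_e$ acts trivially. So $F$ always maps onto $G$. Moreover, a basis of the current $F$ together with the discarded elements is a basis of the abstract free group on $X$. Such a basis is Nielsen equivalent to $X$.

If statement (1) is returned, then $x_e$ is conjugate to the element represented by a short cycle. By \eqref{eq:edge}, it moves the position of some vertex by at most $W=C\eta\log(2n)$. If statement (2) is returned, then either $G$ is trivial or Proposition \ref{prop:free} applies.

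It remains to count operations. For each vertex $u$ of $\Gamma$ we store its level and the position of a chosen lift $\tilde u$. For each oriented edge from $u$ to $w$ we store the element $g\in F$ such that the lift starting at $\tilde u$ ends at $g\tilde w$. This label is kept both as an isometry and as an entry of one growing straight-line program. The base vertex is stored as a translate of a chosen lift. Positions along a path of $S$ are found by multiplying labels.

By Lemmas \ref{lem:tame} and \ref{lem:count}, tame paths have $O(\log2N)$ vertices whenever L2 and L3 hold. Apart from pruning, moves occur only when $\Gamma$ has no leaves, and then all degrees are at most $2n$. So a move affects $O(n)$ vertices and edges, and costs $\Ot(1)$ operations.

To find the moves, call a leaf, cycle or path that witnesses the failure of one of L1--L5 a \emph{defect}. For each of the five conditions keep a list of vertices of $\Gamma$, such that every defect of that kind passes through a listed vertex. At the start of a phase, list all vertices. Repeatedly take a vertex from the first non-empty list, and look for a defect of that kind through it. If there is none, remove the vertex from that list. If there is one, proceed as in Algorithm \ref{alg:reduce}. After a move, add to all five lists every vertex that is new, or whose position, level or incident edges have changed. A defect avoiding these vertices existed before the move, so the lists retain their property. When all lists are empty, $S$ is reduced.

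This procedure makes $\Ot(N)$ searches. Testing for a leaf is immediate. Any other search takes place when L1 holds, within a ball of $\Gamma$ of combinatorial radius $O(\log2N)$. By Lemma \ref{lem:branches}, this ball has $O(n\log2N)$ vertices and edges. A short cycle through the given vertex is found by shortest path computations. When L2 holds, flat paths in $\Gamma$ with at most $4k$ vertices are determined by their ends. When L2 and L3 hold, so are tame paths. So the candidates for the other three kinds of defect can be listed and tested with $\Ot(1)$ operations. Finally, each of the $O(n)$ flattenings and spanning tree computations costs $\Ot(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
In the original metric of the tree, apply Theorem \ref{thm:main} with $\delta=0$ and $\eta=(2C\log2n)^{-1}$. Then $N=O(L\log2n)$. An automorphism that moves a point by at most $1/2$ is elliptic, and one that moves every point by at least $\eta$ is hyperbolic.
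\end{proof}

\section{The constructive membership problem}\label{sec:membership}
Suppose that Algorithm \ref{alg:reduce} has returned statement (2). If $G$ is trivial, membership is a single identity test. Otherwise we have a reduced levelled tree $S$, and Proposition \ref{prop:free} identifies $F$ with $G$. Algorithm \ref{alg:member} walks greedily through $S$ towards the point $gp(o)$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwData{A reduced levelled tree $S$ for $G$ with base vertex $o$, and an isometry $g$}
\KwOut{A word for $g$ in $X'$, or \texttt{False} if $g\notin G$}
$y\gets gp(o)$, \ $u\gets o$\;
\While{some tame path $[u,z]$ satisfies $d(p(z),y)\le d(p(u),y)-100$}{
$u\gets z$\;
}
\eIf{there is a tame path $[u,ho]$, where $h\in F$, and $h=g$ as isometries}{
\Return the word in $X'$ spelled by the whole walk from $o$ to $ho$\;
}{
\Return \texttt{False}\;
}
\caption{Constructive membership}
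\label{alg:member}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:membership}]
A walk from $o$ to $ho$ projects to a closed walk in $\Gamma$. The edges of this walk outside the spanning tree spell $h$ in $X'$. So any word returned is correct.

Conversely, suppose that $g\in G$. Then $y=p(go)$. By Proposition \ref{prop:progress}, the loop can only stop at a vertex $u$ for which $[u,go]$ is tame. The final test then succeeds.

By Lemma \ref{lem:count}, the number of iterations is at most
\[
d(p(o),gp(o))\le d(v,gv)+2d(v,p(o))=\Ot\bigl(N+d(v,gv)/\eta\bigr).
\]
As in the proof of Theorem \ref{thm:main}, the tame paths from a vertex can be listed and examined with $\Ot(1)$ operations. Lastly, the displacement hypothesis in the theorem rules out statement (1), and so forces statement (2).
\end{proof}

\section{Optimality}\label{sec:optimality}
We finish with lower bounds for the threshold and for the number of operations.

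\begin{proposition}
Theorem \ref{thm:main} fails for the hyperbolic plane if $\log(2n)$ is replaced by a function that is $o(\log n)$.
\end{proposition}
\begin{proof}
Buser and Sarnak \cite{buser} constructed closed hyperbolic surfaces of arbitrarily large genus $g$ on which every closed geodesic has length at least $\frac43\log g-O(1)$. The fundamental group of such a surface has $n=2g$ generators and is not free, so statement (2) is false. Each of its non-trivial elements moves every point by at least $\frac43\log n-O(1)$. Taking $\eta=\delta$, the strengthened statement (1) is also false for large $n$.
\end{proof}

\begin{proposition}
There are inputs with $n=3$ and $N$ arbitrarily large, on the $5$-regular tree, for which every straight-line program producing a valid output in Theorem \ref{thm:main} has length $\Omega(N/\log N)$. Here, as in the theorem, the output words form part of a basis of the abstract free group on $X$.
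\end{proposition}
\begin{proof}
Let $G=F(a,b)*\gen{t\mid t^2}$ act on its Cayley tree, and let $v$ be the identity vertex. Fix $\eta$ with $C\eta\log6<1$. For each $w\in F(a,b)$ of length $L$, the set $X_w=\{a,b,wt\}$ generates $G$, and $N=\Theta(L)$. As $G$ is not free, the output must include a primitive word $u\in F(a,b,c)$ such that $u(a,b,wt)$ is non-trivial and elliptic. This element has finite order, so it is conjugate to $t$.

It follows that $u$ lies in the kernel of the retraction $\pi_w\colon F(a,b,c)\to F(a,b)$ with $\pi_w(c)=w$. The quotient of $F(a,b,c)$ by the normal closure of $u$ is free of rank $2$. Since that group is Hopfian, the normal closure of $u$ equals $\ker\pi_w$. Now $w$ is the only element $w'$ of $F(a,b)$ with $c^{-1}w'\in\ker\pi_w$. Hence $u$ determines $w$.

There are at least $3^L$ choices of $w$. Straight-line programs of length at most $s$ on three letters produce at most $(s+3)^{2s+1}$ words. So some $w$ requires $s=\Omega(L/\log L)$.
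\end{proof}

\end{document}
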